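\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\tw}{\tilde w}
\newcommand{\te}{\tilde\eta}

\title[Data Assimilation and Observable Regularity in 3D]{A Short Proof of Synchronization for the Three-Dimensional Boussinesq System and of the Observable Regularity Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Balakrishna and Biswas: under a condition on the \emph{observed velocity alone}, the nudged three-dimensional Boussinesq system has a global regular solution, which converges exponentially to the Leray-Hopf weak solution that produced the data. The proof consists of one enstrophy inequality, the maximum principle and one energy comparison. The enstrophy inequality, applied to the observed solution itself, also gives their regularity criterion on the weak attractor of the Navier-Stokes equations, with no auxiliary solution and no determining map.
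\end{abstract}

\maketitle

\section{Introduction}

Data assimilation seeks to recover a trajectory of a known equation $u'=F(u)$ from coarse measurements $I_hu$, taken at a spatial resolution $h$. The algorithm of Azouani, Olson and Titi \cite{AOT} does so by solving the \emph{nudged} equation
\[
w'=F(w)+\mu(I_hu-I_hw),\qquad \mu>0.
\]
For two-dimensional B\'enard convection it is enough to nudge the velocity \cite{FJT}. The analysis there rests on $H^1$ bounds for the observed solution, which are unavailable for weak solutions in three dimensions. Biswas and Price \cite{BP} replaced such bounds by a condition on the data in the Navier-Stokes case, and Balakrishna and Biswas \cite{BB} did so for the Boussinesq system. The condition in \cite{BB} involves
\begin{equation}\label{Mhu}
M_{h,u}^2=32\sup_t
\begin{cases}
\|P_Nu(t)\|^2&\text{(Modal)}\\[2pt]
Ch\sum_j|\bar u_j(t)|^2&\text{(Volume)},
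\end{cases}
\end{equation}
where $P_Nu$ consists of the observed modes, the $\bar u_j$ are the observed cell averages and $C\ge1$ is a constant. Their main theorem says that if $h\le h_0$ and
\[
M_{h,u}^4/\nu^3\lesssim\mu\lesssim\nu/h^2,
\]
then the nudged solution is regular, satisfies $\|w\|\le M_{h,u}$, and tracks both velocity and temperature at an exponential rate.

We reprove this as Theorem \ref{main}, with $h_0$ depending only on the viscosity, the diffusivity and the domain. (The Appendix compares our $h_0$ with the explicit values printed in \cite{BB}, whose derivation needs a correction at the walls.) Two observations shorten the argument.
\begin{itemize}
\item The data need only be controlled in a seminorm that lies below both $\|v\|$ and $|v|/h$. Modal and volume data are then treated together, and the $H^1$ estimates for a mollified interpolant are not needed.
\item The assimilated temperature starts from the conduction state, so it stays between the two wall temperatures. This replaces the $L^{2p}$ estimates of \cite{BB} and the preliminary construction of weak solutions on which they rely.
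\end{itemize}
The remaining tools are borrowed. The enstrophy estimate with a continuity argument follows \cite{BP,BB}, and the comparison of a weak with a strong solution is that of Sather and Serrin \cite{Serrin}. The maximum principle for the B\'enard problem is classical \cite{FMT}, and it appears in other work on data assimilation, for example \cite{FGS}.

\subsection{The Observable Regularity Criterion}
It is also shown in \cite{BB} that a condition of the same form makes a Navier-Stokes trajectory on the weak attractor regular. That proof constructs a nudged solution for all real times, by way of the determining map of \cite{BFMT}, and then identifies it with $u$. The later criteria on finite intervals \cite{BB2,BB3} also construct a nudged solution $w$, and then estimate $w-u$ in $H^1$.

We use instead the fact that \emph{$u$ already solves the nudged equation}, since the feedback vanishes at $w=u$. The enstrophy inequality therefore applies to $u$ directly, and it only remains to find one earlier time at which $\|u\|$ is not large (Theorem \ref{criterion}). Seen this way, the criterion is related to the frequency-localized criteria of \cite{CS,BG}, in which viscosity takes care of the high modes.

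\section{3-D Boussinesq Equation}

\subsection{Notation}
Let $\Omega=(0,L)^2\times(0,1)$. All functions are $L$-periodic in $x_1$ and $x_2$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $L^2(\Omega)$, and $\|\varphi\|=|\nabla\varphi|$. Let $V_1$ be the space of $H^1$ functions vanishing on the walls $x_3=0,1$, and $V_0$ the space of divergence free fields in $V_1^3$. Their closures in $L^2$ are $H_1$ and $H_0$, and $P_\sigma$ is the orthogonal projection onto $H_0$. The Stokes operator $A_0$ has orthonormal eigenfunctions $\phi_k$ with eigenvalues $\lambda_k$, and $A_1=-\Delta$ has domain $V_1\cap H^2$. The Poincar\'e inequality $\lambda_1|\varphi|^2\le\|\varphi\|^2$ holds on $V_0$ and $V_1$, with $\lambda_1=\pi^2$. We put
\[
H=H_0\times H_1,\qquad V=V_0\times V_1,\qquad D(A)=D(A_0)\times D(A_1).
\]

For $u\in V_0$ and scalar or vector valued $\varphi,\psi$, let $b(u,\varphi,\psi)=((u\cdot\nabla)\varphi,\psi)$. This form is antisymmetric in $\varphi,\psi\in H^1$. We use the standard bounds \cite{CF,Temam}
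\begin{align}
|b(u,\varphi,\psi)|&\le c_1\|u\|\,\|\varphi\|^{1/2}|A_i\varphi|^{1/2}|\psi|, &&\varphi\in D(A_i),\ \psi\in L^2,\label{b1}\\
|b(u,\varphi,\psi)|&\le c_1|u|^{1/4}\|u\|^{3/4}\|\varphi\|\,|\psi|^{1/4}\|\psi\|^{3/4}, &&\varphi,\psi\in V_i,\label{b2}
\end{align}
where $c_1$ depends only on $\Omega$.

\subsection{Interpolant Operators}
By a type-I interpolant we mean a bounded linear operator $I_h$ on $L^2(\Omega)^3$ such that
\begin{equation}\label{int}
|I_h\varphi-\varphi|\le c_0h\|\varphi\|\qquad\text{for all }\varphi\in V_0.
\end{equation}
Three examples occur in \cite{BB}.
\begin{itemize}
\item \textbf{Modal:} $I_h=P_N$ is the projection onto the span of $\phi_1,\dots,\phi_N$, and $h=\lambda_N^{-1/2}$.
\item \textbf{Volume:} $I_h\varphi=\sum_j\bar\varphi_j\chi_{Q_j}$, where the cuboids $Q_j$ have diameter $h$ and partition $\Omega$, and $\bar\varphi_j$ is the mean over $Q_j$. Here \eqref{int} is the Poincar\'e inequality on each cuboid.
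\item \textbf{Smoothed volume:} $\tilde I_h\varphi=\rho_\epsilon*(\chi I_h\varphi)$, where $I_h$ is the volume interpolant, $\rho_\epsilon$ is a mollifier of radius $\epsilon=h/10$, and $\chi$ is the indicator of $\{\epsilon<x_3<1-\epsilon\}$. Then $|\tilde I_h\varphi|\le|I_h\varphi|$. Extending $\varphi\in V_0$ by zero across the walls, we also have
\[
|\tilde I_h\varphi-\varphi|\le|I_h\varphi-\varphi|+|(1-\chi)\varphi|+|\rho_\epsilon*\varphi-\varphi|\le(h+2\epsilon)\|\varphi\|.
\]
\end{itemize}

We measure data $v\in L^2(\Omega)^3$ by the seminorm
\[
[v]_h^2=\sum_k\frac{\lambda_k}{1+h^2\lambda_k}\,(v,\phi_k)^2,
\]
a form of the $K$-functional of interpolation theory. The Cauchy-Schwarz inequality gives
\begin{equation}\label{dual}
|(v,A_0w)|\le[v]_h\big(\|w\|^2+h^2|A_0w|^2\big)^{1/2}.
\end{equation}
Clearly $[v]_h\le|v|/h$, and $[v]_h\le\|v\|$ if $v\in V_0$. Thus $[P_Nu]_h\le\|P_Nu\|$. For either volume interpolant, $|Q_j|\le h^3$ gives $[I_hu]_h^2\le h\sum_j|\bar u_j|^2$. In all three cases, therefore,
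\begin{equation}\label{adm}
32\sup_t\,[I_hu(t)]_h^2\le M_{h,u}^2.
\end{equation}

\subsection{Model}
Let $J=[0,T]$ or $J=[0,\infty)$. Given an \emph{input} $v\in L^\infty_{loc}(J;L^2(\Omega)^3)$, consider the system
\begin{equation}\label{sys}
\begin{aligned}
w'+\nu A_0w+P_\sigma(w\cdot\nabla)w&=P_\sigma\big(\eta e_3+\mu(v-I_hw)\big),\\
\eta'+\kappa A_1\eta+w\cdot\nabla\eta&=w_3.
\end{aligned}
\end{equation}
Without the term containing $\mu$, this is the Boussinesq system with viscosity $\nu$ and thermal diffusivity $\kappa$. Hence a solution $(u,\theta)$ of the Boussinesq system solves \eqref{sys} with input $I_hu$. The \emph{data assimilated solution} is the solution of \eqref{sys} with the same input and with $w(0)=0$, $\eta(0)=0$.

For $W=(w,\eta)$ and $U=(u,\theta)$, write
\[
a(W,U)=\nu(\nabla w,\nabla u)+\kappa(\nabla\eta,\nabla\theta),\qquad F_v(W)=\big(\eta e_3+\mu(v-I_hw),\,w_3\big).
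\]

\begin{definition}
A Leray-Hopf weak solution of \eqref{sys} is a weakly continuous function $W:J\to H$ in $L^2_{loc}(J;V)$ such that
\begin{equation}\label{weak}
\frac{d}{dt}(W,\Phi)+a(W,\Phi)+b(w,W,\Phi)=(F_v(W),\Phi)\qquad\text{for all }\Phi\in V
\end{equation}
in the sense of distributions, and such that, for $s=0$ and for a.e.\ $s>0$,
\begin{equation}\label{energy}
\tfrac12|W(t)|^2+\int_s^ta(W,W)\le\tfrac12|W(s)|^2+\int_s^t(F_v(W),W)\qquad\text{for all }t\ge s.
\end{equation}
It is regular if $W\in C(J;V)\cap L^2_{loc}(J;D(A))$.
\end{definition}

\subsection{Well-Posedness And Tracking}
Fix the constants
\[
c=\max\{4,\,16c_0^2,\,432c_1^4\},\qquad
\mu_0=\max\Big\{\frac2\kappa,\,\frac{16}{\nu\kappa^2\lambda_1^3}\Big\},\qquad
h_0^2=\frac{\nu}{c\mu_0}.
\]

\begin{theorem}\label{main}
Let $(u,\theta)$ be a Leray-Hopf weak solution of the Boussinesq system on $J$, and let $I_h$ be a type-I interpolant. Let $M\ge0$ satisfy $32\sup_J[I_hu]_h^2\le M^2$; by \eqref{adm}, one may take $M=M_{h,u}$. Assume that
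\begin{equation}\label{cond}
\max\Big\{\mu_0,\frac{cM^4}{\nu^3}\Big\}\le\mu\le\frac{\nu}{ch^2}.
\end{equation}
Then the data assimilated solution $(w,\eta)$ exists on $J$, is regular, and is unique among Leray-Hopf weak solutions. With $\alpha=\min\{\mu/2,\kappa\lambda_1\}$, for all $t\in J$,
\[
\|w(t)\|\le M,\qquad
|w(t)-u(t)|^2+|\eta(t)-\theta(t)|^2\le e^{-\alpha t}\big(|u(0)|^2+|\theta(0)|^2\big).
\]
\end{theorem}

\begin{remark}
A number $\mu$ as in \eqref{cond} exists exactly when $h\le h_0$ and $cM^4/\nu^3\le\nu/(ch^2)$. Since
\[
[I_hu]_h\le[u]_h+|I_hu-u|/h\le(1+c_0)\|u\|,
\]
the least admissible $M$ meets this condition for all small $h$ whenever $u$ is bounded in $V_0$.
\end{remark}

The proof takes up the rest of this section.

\subsection{Global Existence Of Strong Solution}
Suppose that $cM^4/\nu^3\le\mu\le\nu/(ch^2)$. Then, for all $x,y\ge0$,
\begin{equation}\label{young}
c_1Mx^{1/2}y^{3/2}+c_0\mu h\,xy\le\tfrac14(\mu x^2+\nu y^2).
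\end{equation}
Indeed, by Young's inequality the two terms are at most $54c_1^4M^4\nu^{-3}x^2+\frac\nu8y^2$ and $\frac\mu8x^2+2c_0^2\mu h^2y^2$.

\begin{lemma}\label{key}
Suppose that $cM^4/\nu^3\le\mu\le\nu/(ch^2)$. Let $g,v\in L^2(\Omega)^3$, let $w\in D(A_0)$ with $\|w\|\le M$, and set
\[
\dot w=-\nu A_0w+P_\sigma\big(-(w\cdot\nabla)w+g+\mu(v-I_hw)\big).
\]
Then
\[
2(\dot w,A_0w)+\nu|A_0w|^2+\frac\mu2\|w\|^2\le\mu[v]_h^2+\frac4\nu|g|^2.
\]
\end{lemma}

\begin{proof}
Put $x=\|w\|$ and $y=|A_0w|$. Then
\[
(\dot w,A_0w)+\nu y^2+\mu x^2=\big\{\mu(w-I_hw,A_0w)-b(w,w,A_0w)\big\}+(g,A_0w)+\mu(v,A_0w).
\]
By \eqref{b1}, \eqref{int} and \eqref{young}, the term in braces is at most $\frac14(\mu x^2+\nu y^2)$. Next, $(g,A_0w)\le\frac2\nu|g|^2+\frac\nu8y^2$. Lastly, \eqref{dual} and $\mu h^2\le\nu/4$ give $\mu(v,A_0w)\le\frac\mu2[v]_h^2+\frac\mu2x^2+\frac\nu8y^2$. Add these bounds and multiply by two.
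\end{proof}

\begin{proposition}\label{exist}
Assume \eqref{cond}, and let $v$ be an input with $32[v]_h^2\le M^2$ on $J$. Then \eqref{sys} has a regular solution on $J$ with zero initial data and $\|w\|\le M$.
\end{proposition}

\begin{proof}
If $M=0$, then $P_\sigma v=0$ and we take the zero solution. Otherwise, let $(w_n,\eta_n)$ be the Galerkin approximations in the eigenfunctions of $A_0$ and $A_1$, with zero initial data. Consider any interval $[0,t_1]$ on which $\|w_n\|\le M$. There
\[
\frac12\frac d{dt}|\eta_n|^2+\kappa\lambda_1|\eta_n|^2\le\lambda_1^{-1/2}M|\eta_n|,
\qquad\text{so}\qquad
|\eta_n|^2\le\frac{M^2}{\kappa^2\lambda_1^3}\le\frac{\mu\nu M^2}{16}.
\]
Since $A_0w_n$ lies in the Galerkin space, Lemma \ref{key} with $g=\eta_ne_3$ gives
\begin{equation}\label{gal}
\frac d{dt}\|w_n\|^2+\nu|A_0w_n|^2+\frac\mu2\|w_n\|^2\le\frac{9}{32}\mu M^2.
\end{equation}
Hence $\|w_n\|\le\frac34M$ on $[0,t_1]$. By continuity $\|w_n\|$ never reaches $M$, so the approximations exist and satisfy these bounds on all of $J$.

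Testing the temperature equation with $A_1\eta_n$ and using \eqref{b1}, we get
\[
\frac d{dt}\|\eta_n\|^2+\kappa|A_1\eta_n|^2\le C(M,\kappa,\Omega)\,(1+\|\eta_n\|^2).
\]
Together with \eqref{gal}, this bounds $(w_n,\eta_n)$ in $L^\infty(V)\cap L^2(D(A))$ on bounded intervals. By \eqref{b1} and the equations, the time derivatives are bounded in $L^2(H)$. The Aubin-Lions lemma gives a subsequence converging in $L^2_{loc}(J;V)$, and the limit solves \eqref{sys} with the same bounds. As it lies in $L^2_{loc}(J;D(A))\cap H^1_{loc}(J;H)$, it is continuous in $V$ and satisfies \eqref{energy} with equality.
\end{proof}

\subsection{Pointwise Bound On Data Assimilated Temperature}

\begin{lemma}\label{max}
For the solution in Proposition \ref{exist}, the function $\Theta=\eta+\frac12-x_3$ satisfies $\|\Theta(t)\|_{L^\infty}\le\frac12$ for all $t\in J$.
\end{lemma}

\begin{proof}
We have $\partial_t\Theta+w\cdot\nabla\Theta=\kappa\Delta\Theta$, and $-\frac12\le\Theta\le\frac12$ on the walls and at $t=0$. For either sign, $\psi=(\pm\Theta-\frac12)_+$ therefore lies in $V_1$ and vanishes at $t=0$. Testing with $\pm\psi$ gives $\frac12\frac d{dt}|\psi|^2+\kappa\|\psi\|^2=0$, so $\psi=0$.
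\end{proof}

\subsection{Synchronization}

\begin{proposition}\label{stab}
Let $W=(w,\eta)$ be as in Proposition \ref{exist}. Let $U=(u,\theta)$ be a Leray-Hopf weak solution of \eqref{sys} with any input $\hat v$ and any initial data, and put $E=|W-U|^2$. Then, for all $t\in J$,
\begin{equation}\label{decay}
E(t)\le e^{-\alpha t}E(0)+2\mu\int_0^te^{-\alpha(t-s)}|v(s)-\hat v(s)|^2\,ds.
\end{equation}
\end{proposition}

\begin{proof}
Write $Z=W-U=(\tw,\te)$. We first claim that
\begin{equation}\label{cross}
(U,W)\Big|_s^t+\int_s^t\big\{2a(U,W)+b(u,U,W)+b(w,W,U)\big\}=\int_s^t\big\{(F_{\hat v}(U),W)+(F_v(W),U)\big\}.
\end{equation}
To see this, project $U$ and $W$ onto the first $n$ eigenfunctions of $A_0$ and $A_1$, differentiate the inner product of the projections using \eqref{weak}, integrate, and let $n\to\infty$. Dominated convergence applies: $W$ is bounded in $V$ on $[s,t]$, so by \eqref{b2} all integrands are bounded by a multiple of $1+\|U\|^2$.

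By antisymmetry, $b(u,U,W)+b(w,W,U)=-b(\tw,W,Z)$. Adding the inequalities \eqref{energy} for $U$ and $W$ and subtracting \eqref{cross}, we obtain, for $s=0$ and a.e.\ $s>0$, and all $t\ge s$,
\[
\tfrac12E(t)+\int_s^t\big(\nu\|\tw\|^2+\kappa\|\te\|^2\big)\le\tfrac12E(s)+\int_s^t\big\{(F_v(W)-F_{\hat v}(U),Z)-b(\tw,W,Z)\big\}.
\]
Since $\nabla\Theta=\nabla\eta-e_3$, we have $(\tw_3,\te)-b(\tw,\eta,\te)=b(\tw,\te,\Theta)$. The last integrand thus equals
\[
-\mu|\tw|^2+\big\{\mu(\tw-I_h\tw,\tw)-b(\tw,w,\tw)\big\}+\big\{(\te,\tw_3)+b(\tw,\te,\Theta)\big\}+\mu(v-\hat v,\tw).
\]
By \eqref{b2}, \eqref{int} and \eqref{young}, the first term in braces is at most $\frac14(\mu|\tw|^2+\nu\|\tw\|^2)$. By Lemma \ref{max} and $\mu\ge2/\kappa$, the second is at most
\[
\Big(\frac1\pi+\frac12\Big)|\tw|\,\|\te\|\le\frac\mu4|\tw|^2+\frac\kappa2\|\te\|^2.
\]
The final term is at most $\frac\mu4|\tw|^2+\mu|v-\hat v|^2$. With $q=2\mu|v-\hat v|^2$, it follows that
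\begin{equation}\label{intform}
E(t)+\int_s^t\big(\alpha E+\nu\|\tw\|^2-q\big)\le E(s).
\end{equation}
Drop $\nu\|\tw\|^2$, multiply by $\alpha e^{\alpha s}$, integrate over $s\in(0,t)$, and add the inequality for $s=0$. Fubini's theorem gives
\[
e^{\alpha t}E(t)+\int_0^te^{\alpha s}(\alpha E-q)\,ds\le E(0)+\int_0^t\alpha e^{\alpha s}E\,ds,
\]
which is \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{exist} with $v=I_hu$ gives a regular solution with $\|w\|\le M$. Apply \eqref{decay} with $\hat v=v$. Taking for $U$ the observed solution gives the decay estimate. Taking for $U$ any data assimilated Leray-Hopf weak solution gives uniqueness, because then $E(0)=0$.
\end{proof}

\section{Forward Determining Map}

Assume \eqref{cond} and let $J=[0,\infty)$. For inputs with $32[v]_h^2\le M^2$, define $W_+(v)$ to be the solution in Proposition \ref{exist}.

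\begin{corollary}
Let $W_+(v_i)=(w_i,\eta_i)$ for $i=1,2$, and let $d=\sup_J|v_1-v_2|$. Then
\[
\sup_J|W_+(v_1)-W_+(v_2)|^2\le\frac{2\mu}{\alpha}d^2,\qquad
\sup_{s\ge0}\ \nu\int_s^{s+1}\|w_1-w_2\|^2\le2\mu\Big(1+\frac1\alpha\Big)d^2.
\]
If $(u,\theta)$ is a Leray-Hopf weak solution of the Boussinesq system and $|v-I_hu|\to0$ as $t\to\infty$, then $|W_+(v)-(u,\theta)|\to0$.
\end{corollary}

\begin{proof}
The two bounds follow from \eqref{decay} and \eqref{intform} with $E(0)=0$. The last assertion follows from \eqref{decay} with $\hat v=I_hu$.
\end{proof}

\section{The Observable Regularity Criterion On The Weak Attractor}

\subsection{Weak Attractor}
For $f\in H_0$, consider the Navier-Stokes equations
\begin{equation}\label{nse}
u'+\nu A_0u+P_\sigma(u\cdot\nabla)u=f.
\end{equation}
A solution on the weak attractor is a weak solution $u\in L^2_{loc}(\mathbb R;V_0)$, bounded and weakly continuous in $H_0$, such that for a.e.\ $s$
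\begin{equation}\label{nsen}
|u(t)|^2+2\nu\int_s^t\|u\|^2\le|u(s)|^2+2\int_s^t(f,u)\qquad\text{for all }t\ge s.
\end{equation}
We use the classical local existence and weak-strong uniqueness theorems \cite{CF,Serrin,Temam} in the following form. If $u(s)\in V_0$ and \eqref{nsen} holds for this $s$, then there is $s_*>s$ such that
\[
u\in C([s,s_*);V_0)\cap L^2_{loc}([s,s_*);D(A_0)),
\]
and either $s_*=\infty$ or $\|u(t)\|\to\infty$ as $t\uparrow s_*$.

\subsection{Regularity Criterion}

\begin{theorem}\label{criterion}
Let $u$ be a solution of \eqref{nse} on the weak attractor, $I_h$ a type-I interpolant and $T\le\infty$. Let $M\ge0$ satisfy $32\sup_{t\le T}[I_hu(t)]_h^2\le M^2$; for instance, $M=M_{h,u}$. Assume that
\begin{equation}\label{crit}
\frac1{h^2}\ge\frac{81c^2|f|^4}{\nu^8\lambda_1^2}\qquad\text{and}\qquad\frac{cM^4}{\nu^3}\le\frac\nu{ch^2}.
\end{equation}
Then $u$ is regular for $t\le T$, and there
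\[
\|u(t)\|\le K:=\max\{M/4,\,2G\},\qquad\text{where } G=\frac{|f|}{\nu\lambda_1^{1/2}}.
\]
\end{theorem}

\begin{proof}
Set $\mu=\nu/(ch^2)$ and define $R>0$ by $cR^4/\nu^3=\mu$. Condition \eqref{crit} says that $3G\le R$ and $M\le R$, so $K<R$. Fix $r\in(K,R)$ and a finite time $t\le T$. By \eqref{nsen} and $2(f,u)\le\nu\|u\|^2+\nu G^2$, for a.e.\ $s<t$,
\[
\frac1{t-s}\int_s^t\|u\|^2\le G^2+\frac{\sup|u|^2}{\nu(t-s)}.
\]
Since $G<r$, there are arbitrarily negative times $s$ at which $\|u(s)\|\le r$ and \eqref{nsen} holds. Fix such an $s<t$, so that $u$ is regular on $[s,s_*)$.

Apply Lemma \ref{key} with $R$ in place of $M$, and with $w=u$, $v=I_hu$, $g=f$. The feedback term vanishes, so $\dot w=u'$. Therefore, on $[s,t]\cap[s,s_*)$ and for as long as $\|u\|\le R$,
\[
\frac d{dt}\|u\|^2+\Big(\nu\lambda_1+\frac\mu2\Big)\|u\|^2\le\frac{\mu M^2}{32}+4\nu\lambda_1G^2\le\Big(\nu\lambda_1+\frac\mu2\Big)r^2.
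\]
Thus $\|u\|$ stays at most $r$ and cannot reach $R$. It follows that $s_*>t$ and $\|u(t)\|\le r$. Now let $r\downarrow K$.
\end{proof}

Up to the value of the generic constant, \eqref{crit} is contained in the hypotheses of \cite[Theorem 4.9]{BB}.

\section{Appendix}

This section compares our $h_0$ with that of \cite{BB}. It is not used in the proofs above.

The synchronization theorem \cite[Theorem 2.6]{BB} has the rate $\alpha/2$. Through its $h_0$, it requires
\begin{equation}\label{theirs}
\mu\ge\frac2\kappa\qquad\text{and}\qquad\mu\ge\frac{S}{\nu^3\kappa^4}.
\end{equation}
Here $S$ is a constant multiple of $M_0^8$, and $M_0$ is an unspecified upper bound for $\sup_t|u(t)|$. Such a bound may be enlarged, and we normalize it so that $S\ge10^{-5}$. Then \eqref{theirs} gives
\[
\mu\ge\Big(\frac2\kappa\Big)^{2/3}\Big(\frac S{\nu^3\kappa^4}\Big)^{1/3}=\frac{(4S)^{1/3}}{\nu\kappa^2}\ge\frac{16}{\nu\kappa^2\lambda_1^3}.
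\]
So $\mu\ge\mu_0$, and the hypotheses of that theorem imply \eqref{cond}.

In \cite[Theorem 2.4]{BB}, the intermediate bound $\|w\|\le M_{h,u}$ is stated with an $h_0$ that requires only $\mu\gtrsim1/\kappa$. Our result covers that variant, and arbitrarily small $S$, when $\nu\kappa\ge8/\pi^6$. We do not claim either for smaller $\nu\kappa$. The proof in \cite{BB} uses the bound $(\eta e_3,A_0w)\le\|\eta\|\|w\|$, which can hold for all $w\in D(A_0)$ only if $P_\sigma(\eta e_3)\in V_0$. This fails at no-slip walls: for $k=2\pi/L$ and $\psi=\cos kx_1\sin\pi x_3$,
\[
\varphi_*:=P_\sigma(\psi e_3)=\frac{k}{k^2+\pi^2}\big(-\pi\sin kx_1\cos\pi x_3,\ 0,\ k\psi\big)\notin V_0.
\]

For general inputs, to which \cite{BB} applies the same proof, the bound itself is false with such an $h_0$. That is, \emph{in Proposition \ref{exist} one cannot replace $\mu_0$ by a number independent of $\nu$.} Suppose one could. Fix $\kappa$, a large $\mu$, and $\varphi\in V_0$, and take $v=\epsilon\varphi$ and $M=\sqrt{32}\,\epsilon\|\varphi\|$. Let $\nu\to0$, with $h,\epsilon\to0$ fast enough to preserve the other inequalities in \eqref{cond}. Then $(w,\eta)/\epsilon$ is bounded in $L^\infty(0,1;V_0)\times L^2(0,1;V_1)$, and a weak-star limit $(\bar w,\bar\eta)$ solves
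\[
\bar w'+\mu\bar w=P_\sigma(\bar\eta e_3)+\mu\varphi,\qquad\bar\eta'+\kappa A_1\bar\eta=\bar w_3,\qquad(\bar w,\bar\eta)(0)=0.
\]
Integrating the first equation shows that $\int_0^1P_\sigma(\bar\eta e_3)\,dt\in V_0$. For this linear system, the integral is a continuous function of $\varphi\in H_0$ with values in $H^1$. By density it lies in $V_0$ for every $\varphi\in H_0$. But for $\varphi=\varphi_*$, the solution is $(\bar w,\bar\eta)=(\beta(t)\varphi_*,\gamma(t)\psi)$ with $\beta,\gamma>0$ for $t>0$. The integral is then a positive multiple of $\varphi_*\notin V_0$, a contradiction.

\end{document}
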